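\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=14.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\hnu}{\hat{\nu}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Optimal constant and optimal exponents\\ for the localisation of Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tolsa and Peyre proved that multiplying two measures by a bump function, then equalising their masses, increases their $W_2$ distance by a bounded factor at most. They assume that one measure has a density bounded above and below, and that the bump vanishes quadratically. In this article I determine the best constant in Peyre's theorem up to an absolute factor, simultaneously in the dimension and in all the other parameters. The proof rests on a criterion which needs no assumption on the measures: for $1<p\le2$ and a $\mathcal C^{1,1}$ bump function, localisation of $W_p$ is equivalent to a weighted Poincar\'e inequality. I also find, for every $p\in[1,\infty]$, the exact orders of vanishing for which localisation holds, and the optimal modulus of continuity beyond that range.
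\end{abstract}

\section*{Foreword}

There are three sections, each with an introduction. \S~\ref{sec:general} relates localisation to Poincar\'e inequalities for arbitrary measures. \S~\ref{sec:constant} applies this to the setting of \cite{Peyre} and contains the main result, Theorem~\ref{thm:main}. \S~\ref{sec:exponents} treats the other values of $p$ and the other orders of vanishing.

\section{Localisation and weighted Poincar\'e inequalities}\label{sec:general}

\subsection{Introduction}

We work in $\RR^n$, with Lebesgue measure $\lambda$. Measures are Radon, and positive unless called signed; $\|\cdot\|_1$ is the total variation norm. We use the following notation throughout.
\begin{itemize}
\item $p\in[1,\infty]$, and $q$ is the conjugate exponent. $W_p(\mu,\nu)$ is the infimum of the \emph{cost} $\|x-y\|_{L^p(\pi)}$ over the plans $\pi(\mathrm dx,\mathrm dy)$ with marginals $\mu$ and $\nu$. The first marginal of a weighted plan $h\cdot\pi$ is written $x_*(h\cdot\pi)$.
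\item A \emph{test function} is an element $u$ of $\mathcal C^1_c(\RR^n)$. For a signed measure $\eta$,
\[
\|\eta\|_{\dot W^{-1,p}(\rho)}:=\sup\{\langle u,\eta\rangle : \|\nabla u\|_{L^q(\rho)}\le1\}.
\]
\item $\phi\ge0$ is a bounded Borel function whose support has finite diameter $D$, and $\int\phi\dd\mu>0$. We put
\[
\hmu:=\phi\cdot\mu,\qquad \hnu:=\phi\cdot\nu,\qquad a:=\frac{\|\hnu\|_1}{\|\hmu\|_1},\qquad \bar u:=\frac{\langle u,\hmu\rangle}{\|\hmu\|_1}.
\]
\item The \emph{localisation constant} $\Lambda_p(\mu,\phi)\in[0,\infty]$ is the least $\Lambda$ such that
\[
W_p(a\hmu,\hnu)\le\Lambda\,W_p(\mu,\nu)\qquad\text{for all }\nu.
\]
\end{itemize}

Tolsa \cite{Tolsa} asked for estimates of this kind for general $p$, in connection with uniform rectifiability.\footnote{He puts the normalising factor on $\hnu$, which makes no difference when $a$ is of order $1$.} He proved one for $p=1$ by duality, and one for $p=2$ by multi-scale analysis. Peyre \cite{Peyre} gave a shorter proof for $p=2$, with weaker assumptions and an explicit constant. There are related results on the $W_1$ stability of Bayesian posteriors \cite{Sprungk}, on the Lipschitz continuity of probability kernels under Poincar\'e inequalities \cite{DM}, and on restriction to a ball of well-chosen radius \cite{GHO}. I do not know of an earlier characterisation of the finiteness of $\Lambda_p$, or of a bound on it for $p\notin\{1,2\}$.

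Our upper bounds follow Peyre's scheme: pull $\hnu$ back along a plan, then use a negative Sobolev norm and a weighted Poincar\'e inequality. We combine it with Tolsa's idea of paying for long displacements in total variation. The additional point is that the two can be done in a single step (Lemma~\ref{lem:master}), with a freedom in the reference measure that removes all dependence on $a$.

\subsection{Statement of the theorem}

\begin{theorem}\label{thm:iff}
Let $\mu$ be any measure on $\RR^n$.
\begin{enumerate}
\item[(i)] Let $1<p\le2$, and let $\phi$ be $\mathcal C^1$ with $H$-Lipschitz gradient. Let $K\in[0,\infty]$ be the best constant in
\[
\|(u-\bar u)\nabla\phi\|_{L^q(\mu)}\le K\|\nabla u\|_{L^q(\hmu)}.
\]
Then $K-(HD^2)^{1/p}\le\Lambda_p(\mu,\phi)\le3K+2(HD^2)^{1/p}$.
\item[(ii)] Let $1<p<\infty$, and let $\phi=\dist(\cdot,\Omega^c)^p$ for a bounded open set $\Omega$. Let $K\in[0,\infty]$ be the best constant in
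\[
\|u-\bar u\|_{L^q(\hmu)}\le K\|\nabla u\|_{L^q(\hmu)}.
\]
Then $\frac p2K-D\le\Lambda_p(\mu,\phi)\le4p^2K+7pD$.
\end{enumerate}
In both cases, localisation holds if and only if $K<\infty$.
\end{theorem}

\begin{corollary}\label{cor:logconcave}
In case (ii), if $\Omega$ is convex and $\mu$ has a log-concave density on $\Omega$, then $\Lambda_p(\mu,\phi)\le11p^2D$, whatever the dimension.
\end{corollary}

\begin{proof}
The density of $\hmu$ is log-concave on $\Omega$. For such a weight, \cite[Theorem~1.1]{FNT} gives $\inf_t\|u-t\|_{L^q(\hmu)}\le(D/\pi_q)\|\nabla u\|_{L^q(\hmu)}$, where $\pi_q=2\pi(q-1)^{1/q}/(q\sin(\pi/q))\ge2$. Replacing the best $t$ by $\bar u$ loses a factor $2$ at most, so $K\le D$.
\end{proof}

\begin{remark}
The range $p\le2$ in (i) cannot be extended. Let $\phi$ be smooth with two non-degenerate maxima, and let $\mu$ have a unit atom at each. Then $K=0$. Moving one atom by $t$ forces a mass of order $t^2$ to travel between the two points, so $W_p(a\hmu,\hnu)$ is at least of order $t^{2/p}$. Thus $\Lambda_p=\infty$ for $p>2$.
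\end{remark}

\subsection{Controlling localisation by a Poincar\'e inequality}

The first lemma is due to Peyre \cite{Peyre} for $p=2$ and to Ledoux \cite{Ledoux} for general $p$. We recall its proof because our measures may be singular.

\begin{lemma}\label{lem:PL}
Let $\sigma_0,\sigma_1$ be finite measures with equal masses and finite $p$-th moments (compact supports if $p=\infty$). Put $N:=\|\sigma_1-\sigma_0\|_{\dot W^{-1,p}(\rho)}$. If $p<\infty$ and $\rho\le\sigma_0$, then $W_p(\sigma_0,\sigma_1)\le pN$. If $p=\infty$ and $\rho\le\sigma_0,\sigma_1$, then $W_\infty(\sigma_0,\sigma_1)\le N$.
\end{lemma}

\begin{proof}
For $p=1$ this follows from Kantorovich duality. For $p>1$ and $N<\infty$, the Hahn--Banach theorem gives a vector field $v$ with $\|v\|_{L^p(\rho)}=N$ and $\langle u,\sigma_1-\sigma_0\rangle=\int\nabla u\cdot v\dd\rho$. So $\sigma_t:=(1-t)\sigma_0+t\sigma_1$ solves the continuity equation with velocity $v_t:=v\dd\rho/\mathrm d\sigma_t$. By \cite[Theorem~8.3.1]{AGS},
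\[
W_s(\sigma_0,\sigma_1)\le\int_0^1\|v_t\|_{L^s(\sigma_t)}\dd t\qquad(1<s<\infty,\ s\le p).
\]
In the first case $\rho\le\sigma_t/(1-t)$, so $\|v_t\|_{L^p(\sigma_t)}\le(1-t)^{-1/q}N$, whose integral is $pN$. In the second case $|v_t|\le N$, and we let $s\to\infty$.
\end{proof}

\begin{lemma}\label{lem:master}
Let $p<\infty$. Let $\tau,\rho,\zeta$ be measures and $\eta,\xi$ signed measures, all finite and with finite $p$-th moments. Assume that
\begin{itemize}
\item $\|\tau\|_1=\|\hnu\|_1$ and $\tau-\hmu=\eta+\xi$;
\item either $\rho\le\tau+\zeta$ or $\rho\le a\hmu+\zeta$;
\item $|\langle u-\bar u,\eta\rangle|\le N\|\nabla u\|_{L^q(\rho)}$ for all test functions $u$.
\end{itemize}
Then $W_p(a\hmu,\hnu)\le W_p(\tau,\hnu)+pN+D(\|\xi\|_1+\|\zeta\|_1)^{1/p}$.
\end{lemma}

\begin{proof}
Put $\eta^\circ:=\eta-\eta(\RR^n)\hmu/\|\hmu\|_1$, and define $\xi^\circ$ likewise. Then $\langle u,\eta^\circ\rangle=\langle u-\bar u,\eta\rangle$ and $\tau-a\hmu=\eta^\circ+\xi^\circ$. The two measures $\zeta_\pm:=(\xi^\circ)_\pm+\zeta$ have the same mass, which is at most $\|\xi\|_1+\|\zeta\|_1$. The measures $\tau+\zeta_-$ and $a\hmu+\zeta_+$ differ by $\eta^\circ$, and one of them dominates $\rho$. Lemma~\ref{lem:PL} and the triangle inequality give
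\[
W_p(a\hmu+\zeta_+,\hnu+\zeta_-)\le pN+W_p(\tau,\hnu).
\]
Let $\gamma$ be an optimal plan for the left-hand side. Let $f$ be the density of $a\hmu$ with respect to $a\hmu+\zeta_+$, and $g$ that of $\hnu$ with respect to $\hnu+\zeta_-$. The marginals of $f(x)g(y)\cdot\gamma$ are dominated by $a\hmu$ and $\hnu$. Since $fg\ge f-(1-g)$, its mass is at least $\|\hnu\|_1-\|\zeta_-\|_1$. What remains of $a\hmu$ and $\hnu$ lies in the support of $\phi$. Coupling these remainders arbitrarily adds at most $D^p\|\zeta_-\|_1$ to the $p$-th power of the cost.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $p<\infty$. Let $G,\psi\ge0$ be Borel functions and $K,L$ constants such that, for all $x,y$ and $u$,
\begin{gather*}
|\phi(y)-\phi(x)|\le G(x)|x-y|+L|x-y|^p,\qquad \psi(x)\le\phi(y)+L|x-y|^p,\\
\|G\,(u-\bar u)\|_{L^q(\mu)}\le K\|\nabla u\|_{L^q(\psi\cdot\mu)}.
\end{gather*}
Then $\Lambda_p(\mu,\phi)\le\|\phi\|_\infty^{1/p}+pK+(2L)^{1/p}D$.
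\end{proposition}

\begin{proof}
Let $\pi$ be a plan from $\mu$ to $\nu$ with finite cost $w$. Let $\Delta(x,y)$ be $\phi(y)-\phi(x)$ truncated at the levels $\pm G(x)|x-y|$. Put $\rho:=\psi\cdot\mu$ and
\begin{align*}
\tau&:=x_*(\phi(y)\cdot\pi),&\zeta&:=x_*\big((\psi(x)-\phi(y))_+\cdot\pi\big),\\
\eta&:=x_*(\Delta\cdot\pi),&\xi&:=x_*\big((\phi(y)-\phi(x)-\Delta)\cdot\pi\big).
\end{align*}
Then $W_p(\tau,\hnu)\le\|\phi\|_\infty^{1/p}w$ and $\rho\le\tau+\zeta$, while $\|\xi\|_1$ and $\|\zeta\|_1$ are at most $Lw^p$. By H\"older's inequality, Lemma~\ref{lem:master} applies with $N=Kw$.
\end{proof}

\subsection{Controlling a Poincar\'e inequality by localisation}

\begin{lemma}\label{lem:linear}
Let $1<p<\infty$, let $\phi$ be Lipschitz, and assume $\Lambda:=\Lambda_p(\mu,\phi)<\infty$. Let $v$ be a bounded, compactly supported Borel vector field such that $\partial_v\phi(x):=\lim_{t\downarrow0}(\phi(x+tv(x))-\phi(x))/t$ exists $\mu$-a.e. Then
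\[
\Big|\int\big((u-\bar u)\partial_v\phi+\phi\,\nabla u\cdot v\big)\dd\mu\Big|\le\Lambda\|v\|_{L^p(\mu)}\|\nabla u\|_{L^q(\hmu)}.
\]
\end{lemma}

\begin{proof}
Let $\nu_t$ be the image of $\mu$ by $\mathrm{Id}+tv$, and let $a_t\to1$ be the corresponding mass ratio. Then $W_p(a_t\hmu,\hnu_t)\le\Lambda t\|v\|_{L^p(\mu)}$. By dominated convergence, the integral in the statement is the limit of
\[
t^{-1}\langle(u-\bar u)\phi,\nu_t-\mu\rangle=t^{-1}\langle u,\hnu_t-a_t\hmu\rangle .
\]
For $\eps>0$ we have $|u(y)-u(x)|\le(|\nabla u(x)|+\eps)|x-y|+C_\eps|x-y|^p$. Integrate this against an optimal plan from $a_t\hmu$ to $\hnu_t$, apply H\"older's inequality, and let $t\to0$ and then $\eps\to0$.
\end{proof}

We record a second, non-linear obstruction for later use.

\begin{lemma}\label{lem:atom}
Let $1\le p\le\infty$, $\phi(z)=0<\phi(y)$ and $S:=\hmu/\|\hmu\|_1$. Then
\[
\sup_{s>0}\Lambda_p(\mu+s\delta_z,\phi)\ge\phi(y)^{1/p}\,\frac{\|\cdot-y\|_{L^p(S)}}{|y-z|}.
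\]
\end{lemma}

\begin{proof}
We have $W_p(\mu+s\delta_z,\mu+s\delta_y)\le s^{1/p}|y-z|$. After division by $s$, the two localised measures converge weakly to $\phi(y)S$ and $\phi(y)\delta_y$ as $s\to\infty$. Conclude by lower semicontinuity of $W_p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iff}}

Write $t:=|x-y|$. If $\Lambda_p<\infty$, Lemma~\ref{lem:linear} and H\"older's inequality give
\begin{equation}\label{eq:nec}
\Big|\int(u-\bar u)\partial_v\phi\dd\mu\Big|\le\big(\Lambda_p+\|\phi\|_\infty^{1/p}\big)\|v\|_{L^p(\mu)}\|\nabla u\|_{L^q(\hmu)}.
\end{equation}

(i) Taylor's formula gives $\|\phi\|_\infty\le HD^2/2$ and, since $\phi\ge0$, also $|\nabla\phi|^2\le2H\phi$. Hence
\[
|\phi(y)-\phi(x)|\le|\nabla\phi(x)|t+\tfrac H2\min(t,D)^2,\qquad
\tfrac12\phi(x)\le\phi(y)+\tfrac H2\min(t,D)^2.
\]
As $\min(t,D)^2\le D^{2-p}t^p$, Proposition~\ref{prop:criterion} applies with $G=|\nabla\phi|$, $\psi=\phi/2$, $L=HD^{2-p}/2$ and the constant $2^{1/q}K$. This is the upper bound, since $2^{1/q}p<3$. For the lower bound, take $v=|f|^{q-2}f$ in \eqref{eq:nec}, where $f:=(u-\bar u)\nabla\phi$.

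(ii) Put $d:=\dist(\cdot,\Omega^c)$. If $t\le d(x)/(2p)$, then $|\phi(y)-\phi(x)|\le2p\,d(x)^{p-1}t$ and $\phi(y)\ge\phi(x)/2$. Otherwise $\phi(x)$ and $\phi(y)$ are at most $(3pt)^p$. Take $G=2p\,d^{p-1}$, so that $G^q=(2p)^q\phi$. Proposition~\ref{prop:criterion} applies with $\psi=\phi/2$, $L=(3p)^p$ and the constant $4pK$, which gives the upper bound.

Conversely, let $v(x)$ point towards a nearest point of $\Omega^c$, chosen in a Borel way, and have length $(d^{p-1}(u-\bar u)_\pm)^{q-1}$. Then $\partial_v\phi=-p\,d^{p-1}|v|$, and \eqref{eq:nec} yields $p\|(u-\bar u)_\pm\|_{L^q(\hmu)}\le(\Lambda_p+D)\|\nabla u\|_{L^q(\hmu)}$. Add the inequalities for the two signs.\qed

\section{The optimal constant for the quadratic distance}\label{sec:constant}

\subsection{Introduction}

In this section $p=2$, and $\lesssim$, $\asymp$ hide \emph{absolute} constants only; in particular these do not depend on $n$. Let $B$ be an open ball of radius $R$, and $d:=\dist(\cdot,B^c)$. Peyre's assumptions are
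\begin{equation}\label{eq:H}
m_1\lambda\le\mu\le m_2\lambda\ \text{ on }B,\qquad c_1d^2\le\phi\le c_2d^2,\qquad\phi\text{ is $k$-Lipschitz},
\end{equation}
with $m_1,c_1>0$. They force $k\ge c_1R$. Put $c:=c_2/c_1$ and $m:=m_2/m_1$, and let $\Lambda^*$ be the supremum of $\Lambda_2(\mu,\phi)$ over all pairs satisfying \eqref{eq:H}. The localisation theorem of \cite{Peyre} says that
\[
\Lambda^*\lesssim n^{1/2}\,c^{3/2}\,m^{3/2}\,k\,c_1^{-1/2}.
\]
Our aim is the exact order of $\Lambda^*$.

\subsection{Statement of the theorem}

\begin{theorem}\label{thm:main}
Put
\[
M:=2\min\Big\{cm,\ \Big(\frac{nkm}{c_1R}\Big)^{\frac{n+2}{n+1}}\Big\}.
\]
Then
\begin{equation}\label{eq:main}
\Lambda^*\lesssim c_2^{1/2}R+\frac{k}{c_1^{1/2}}\,m^{1/3}\Big(\frac{M}{M^{2/(n+2)}-1}\Big)^{1/2}.
\end{equation}
If $c_2\ge2c_1$ and $k\ge4c_1R$, the reverse inequality $\gtrsim$ holds as well.
\end{theorem}

\begin{corollary}
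We have $\Lambda^*\lesssim n^{1/2}\,c^{1/2}\,m^{5/6}\,k\,c_1^{-1/2}$, and none of the exponents of $n$, $c$ and $m$ can be lowered.
\end{corollary}

\begin{proof}
Use $2\le M\le2cm$, $M^{2/(n+2)}-1\gtrsim1/n$ and $k\ge c_1R$. For $c=2$, $m=1$ and $k\ge4c_1R$, the theorem gives $\Lambda^*\asymp n^{1/2}kc_1^{-1/2}$. For fixed $n$ and large $k$, it shows that $\Lambda^*c_1^{1/2}/k$ is of order $c^{n/(2n+4)}m^{1/3+n/(2n+4)}$. These exponents tend to $1/2$ and $5/6$.
\end{proof}

\begin{remark}
The lower bound needs some room between $c_1$ and $c_2$. If $c=m=1$, then $\phi=c_1d^2$, and Corollary~\ref{cor:logconcave} gives a dimension-free constant.
\end{remark}

\subsection{Proof of the main theorem: upper bound}

We rescale space, $\phi$ and $\mu$ so that $B$ is the unit ball, $c_1=1$, and the restriction of $m_1\lambda$ to $B$ is the uniform probability measure $P$. Under $P$, the variable $d$ has density $n(1-d)^{n-1}$. In particular $\int d\dd P\asymp n^{-1}$ and $\int d^2\dd P\asymp n^{-2}$. Let $Q$ be the probability measure on $B$ with density proportional to $(1-|x|^2)^2$, so that $Q\asymp n^2d^2\cdot P$. Put $\cE(u):=\int|\nabla u|^2\dd Q$.

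For $N\ge2$ define
\[
\ell(N):=n^2\big(N^{2/(n+2)}-1\big),\qquad\Phi(N):=N/\ell(N).
\]
The theorem then reads $(\Lambda^*)^2\asymp c+k^2m^{2/3}n^2\Phi(M)$. We have $\ell(2)\asymp n$ and $\ell(N)\le\ell(2N)\le3\ell(N)$. Moreover
\begin{equation}\label{eq:growth}
\Phi(N')\lesssim(N'/N)^{1/3}\Phi(N)\qquad(2\le N'\le N).
\end{equation}
Indeed, $n^2\Phi(N)=N^{1-s}/(1-N^{-s})$ with $s=2/(n+2)$. For $n=1$ this is $\asymp N^{1/3}$. For $n\ge2$ we have $1-s\ge1/2$, and by concavity $(1-N^{-s})/(1-N'^{-s})\le\log N/\log N'\lesssim(N/N')^{1/6}$.

The analytic input is the following lemma, which is proved in \S~\ref{sec:lemma}.

\begin{lemma}\label{lem:mean}
Let $u$ be Lipschitz on $B$, with median $0$ under $Q$.
\begin{enumerate}
\item[(a)] $\int u^2\dd P\lesssim\Phi(2)\cE(u)$.
\item[(b)] Let $N\ge2$, and let $S$ be a probability measure on $B$ such that $S\lesssim NQ$ or $S\lesssim N^{\frac{n+1}{n+2}}(nd)^{-1}\cdot Q$. Then $(\int u\dd S)^2\lesssim\Phi(N)\cE(u)$.
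\end{enumerate}
\end{lemma}

The two pointwise assumptions of Proposition~\ref{prop:criterion} hold with $G=k\one_B$, $\psi=d^2/2$ and $L=c$. Since $\cE(u)\lesssim n^2\|\nabla u\|_{L^2(\psi\cdot\mu)}^2$, it remains to prove that
\begin{equation}\label{eq:goal}
\int_B(u-\bar u)^2\dd\mu\lesssim m^{2/3}\Phi(M)\cE(u).
\end{equation}
We may subtract from $u$ its median under $Q$. As $M\ge2m$, Lemma~\ref{lem:mean}(a) and \eqref{eq:growth} give
\[
\int_Bu^2\dd\mu\lesssim m\Phi(2)\cE(u)\lesssim m^{2/3}\Phi(M)\cE(u).
\]

Now we bound $\mu(B)\bar u^2$. Put $\theta:=\|\hmu\|_1/\int d^2\dd P\ge1$. For every $\eps>0$, splitting $B$ according to whether $d<\eps$ gives $\mu(B)\le mn\eps+\eps^{-2}\|\hmu\|_1$. With $\eps=(\theta/m)^{1/3}/n$, this becomes
\begin{equation}\label{eq:mass}
\mu(B)\lesssim m^{2/3}\theta^{1/3}.
\end{equation}
Since $\phi\le\min(cd^2,kd)$, we have $\theta\lesssim\min(cm,nkm)\le M$, and
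\[
S:=\frac{\hmu}{\|\hmu\|_1}\lesssim\min\Big(\frac{cm}{\theta},\ \frac{nkm}{\theta}\,\frac1{nd}\Big)\cdot Q.
\]
Put $N:=\max(2,M/\theta)$, so that $2\le N\le M$ and $N\theta\lesssim M$. Whichever term attains the minimum in the definition of $M$, one of the two assumptions of Lemma~\ref{lem:mean}(b) holds. Hence, by \eqref{eq:growth},
\[
\bar u^2\lesssim\Phi(N)\cE(u)\lesssim\theta^{-1/3}\Phi(M)\cE(u).
\]
Multiplying by \eqref{eq:mass} completes the proof of \eqref{eq:goal}, and so of \eqref{eq:main}.\qed

\subsection{Proof of the main theorem: lower bound}

We keep the normalisation, assume $c\ge2$ and $k\ge4$, and fix $z\in\partial B$. Our bump functions will be $d^2$ plus a $(k/2)$-Lipschitz function lying between $0$ and $cd^2/2$. They therefore satisfy \eqref{eq:H}.

Let us first show that $(\Lambda^*)^2\gtrsim c$. For small $\eps$, put $y:=(1-2\eps)z$ and
\[
\phi:=d^2+\tfrac12c\eps\,(\eps-|\cdot-y|)_+ .
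\]
Then $\phi(y)\ge c\eps^2/2$. Lemma~\ref{lem:atom} with $\mu=P$ gives $(\Lambda^*)^2\ge\frac c8\int|x-y|^2\dd S(x)$. As $\eps\to0$, the measure $S$ tends to a centred one, so the integral tends to a limit which is at least $1$.

For the other term, we put a fixed proportion of $\hmu$ in a small boundary region $E$, and we make $\phi$ oscillate in a heavy layer $F$ on the opposite side. Tiny displacements in $F$ change the mass ratio $a$, and this forces mass to enter or leave $E$.

\medskip
\emph{Step 1: a spherical cap.} Put
\[
r:=(2^{12}M)^{-1/(n+2)},\qquad h:=\frac1{8n\sqrt{r^{-2}-1}}.
\]
Then $h^{-2}\asymp\ell(M)$. Since $1-r^2\ge1/(3n)$, we also have $r/(8n)\le h\le r/(4\sqrt n)$. Let $V(\beta)$ be the normalised measure of the cap of angular radius $\beta$ in the unit sphere. We claim that some $\beta$ satisfies
\begin{equation}\label{eq:cap}
V(\beta)=r^{n-1}/2,\qquad V(\beta+2h)\le5V(\beta),\qquad\beta+2h<\pi/2.
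\end{equation}
For $n=1$, take $\beta=1$. For $n\ge2$, define $\beta<\pi/2$ by the first equation. The substitution $\sin s=t\sin\beta$ in $\int_0^\beta\sin^{n-2}s\dd s$ shows that $V(\beta)\le\frac12\sin^{n-1}\beta$. So $\sin\beta\ge r$ and $\sin(\beta-h)\ge3r/4$. For $s\in[\beta-h,\beta+h]$, concavity of the sine gives
\[
\frac{\sin(s+h)}{\sin s}\le1+h\cot(\beta-h)\le1+h\sqrt{r^{-2}-1}+\frac{2h^2}{r^2}\le1+\frac1{4n}.
\]
Thus $\sin^{n-2}(s+h)\le\frac43\sin^{n-2}s$ on this interval, and $V(\beta+2h)\le(1+\frac43+\frac{16}9)V(\beta)$. Finally $r^{n-1}\le1/8$, so $V(\beta+2h)<1/2$. This proves \eqref{eq:cap}.

\medskip
\emph{Step 2: the pair $(\mu,\phi)$.} Let $\angle x$ denote the angle between $x$ and $z$. Put $b:=r/(32n)\le h/4$ and $\eps:=m^{-1/3}/(2n)$, and define
\begin{gather*}
E:=\{2b\le d\le3b,\ \angle x\le\beta\},\qquad E':=\{b\le d\le4b,\ \angle x\le\beta+h\},\\
F:=\{\eps/2<d<\eps,\ x\cdot z<0\}.
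\end{gather*}
The set $E'$ contains the $b$-neighbourhood of $E$ and is disjoint from $F$. We have $P(E)\asymp P(E')\asymp r^n$ and $P(F)\asymp m^{-1/3}$.

Let $\mu$ be $mP$ on $E\cup F$, and $P$ elsewhere. Put $\kappa:=\frac12\min(cb,k)$ and
\[
\phi:=d^2+\kappa\,\big(b-\dist(\cdot,E)\big)_++\tfrac k2\dist(\cdot,F^c\cup Z),
\]
where $Z$ is a lattice so fine that the last term is at most $d^2$. The last two terms live on $E'$ and $F$ respectively, so $\phi$ is admissible. Almost everywhere on $F$ we have $|\nabla\phi|\ge k/2-2\eps\ge k/4$.

On $E$ we have $\phi\ge\kappa b$, and on $E'$ we have $\phi\lesssim\kappa b$. By the definition of $M$,
\[
\hmu(E)\asymp\hmu(E')\asymp m\kappa b\,r^n\asymp n^{-2}\min\big(cm\,r^{n+2},\ nkm\,r^{n+1}\big)\asymp n^{-2}.
\]
Also $\mu(F)\asymp m^{2/3}$ and $\hmu(F)\le2\eps^2\mu(F)\lesssim n^{-2}$. Hence $\|\hmu\|_1\asymp n^{-2}\asymp\hmu(E)$.

\medskip
\emph{Step 3: the test function.} Choose $u$ with $0\le u\le1$ and $|\nabla u|\lesssim1/h$, such that on $B$ it equals $1$ on $\{d\le h,\ \angle x\le\beta+h\}\supset E'$ and vanishes outside $U:=\{d\le2h,\ \angle x\le\beta+2h\}$. Then $\bar u\gtrsim1$, and $u=0$ on $F$. Where $\nabla u\ne0$ we have $\hmu=d^2\cdot P$. By \eqref{eq:cap},
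\[
\int_Ud^2\dd P\lesssim r^{n-1}n^{-2}\min\big(1,(nh)^3\big)\lesssim n^{-2}r^{n+2},
\]
because $nh\le r$ when $r\le1/2$. Therefore $\|\nabla u\|^2_{L^2(\hmu)}\lesssim\ell(M)/(n^2M)$. Lemma~\ref{lem:linear} with $v=\one_F\nabla\phi$ now gives
\[
\Lambda_2(\mu,\phi)^2\ge\frac{\bar u^2\int_F|\nabla\phi|^2\dd\mu}{\|\nabla u\|^2_{L^2(\hmu)}}\gtrsim k^2m^{2/3}n^2\Phi(M).
\]
This ends the proof of Theorem~\ref{thm:main}.\qed

\subsection{Proof of Lemma~\ref{lem:mean}}\label{sec:lemma}

We need two inequalities for Lipschitz functions $f$ on $B$. The first is a Hardy inequality. The vector field $d(x)x$ vanishes on $\partial B$ and has divergence $(n+1)d-1$. Integrating by parts,
\[
\int f^2\dd P=(n+1)\int f^2d\dd P+2\int f\,d\;x\cdot\nabla f\dd P .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:hardy}
\|f\|_{L^2(P)}\lesssim\|f\|_{L^2(Q)}+n^{-1}\cE(f)^{1/2}.
\end{equation}

The second is a Faber--Krahn inequality: for $N\ge2$,
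\begin{equation}\label{eq:FK}
Q(f\ne0)\le1/N\quad\Longrightarrow\quad\ell(N)\int f^2\dd Q\lesssim\cE(f).
\end{equation}
Suppose first that $N\le e^{n+2}$, so that $\ell(N)\lesssim n\log N$. The measure $Q$ is the orthogonal projection on $\RR^n$ of the uniform probability measure on $\mathbb S^{n+5}$. It therefore inherits the logarithmic Sobolev inequality of that sphere \cite[\S~5.7]{BGL}, namely $\operatorname{Ent}_Q(f^2)\le\frac2{n+5}\cE(f)$. By Jensen's inequality $\operatorname{Ent}_Q(f^2)\ge\log N\int f^2\dd Q$, and \eqref{eq:FK} follows.

Suppose now that $N>e^{n+2}$. We derive isoperimetry from concavity, in the spirit of \cite{Bobkov}. The density of $Q$ is the square of a concave function on $B$, so Borell's inequality \cite{Borell} gives, for non-empty open $A\subset B$ and $t\in[0,1]$,
\[
Q\big((1-t)A+tB\big)^{1/(n+2)}\ge(1-t)Q(A)^{1/(n+2)}+t.
\]
The set on the left lies in the $2t$-neighbourhood of $A$. Letting $t\to0$, we see that if $Q(A)\le1/N$, the outer Minkowski content of $A$ is at least $\frac n2(N^{1/(n+2)}-1)Q(A)\gtrsim\ell(N)^{1/2}Q(A)$. As in Cheeger's inequality, the co-area inequality for $f^2$ gives
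\[
\ell(N)^{1/2}\int f^2\dd Q\lesssim\int|\nabla f^2|\dd Q\le2\|f\|_{L^2(Q)}\cE(f)^{1/2}.
\]
This proves \eqref{eq:FK}.

Part (a) follows from \eqref{eq:FK} for $u_+$ and $u_-$ with $N=2$, together with \eqref{eq:hardy}.

For (b) we use Maz'ya's truncation method \cite{Mazya}. By symmetry, it is enough to bound $\int u\dd S$ from above. Choose levels $0=t_1\le t_2\le\cdots$ with $Q(u>t_j)\le2^{-j}\le Q(u\ge t_j)$. By \eqref{eq:FK},
\[
2^{-j-1}(t_{j+1}-t_j)^2\le\int(u-t_j)_+^2\dd Q\lesssim\cE(u)/\ell(2^j),
\]
so $t_{j+1}-t_j\lesssim(\Phi(2^j)\cE(u))^{1/2}$. Let $2^J\le N<2^{J+1}$. Summing with the help of \eqref{eq:growth}, we get $t_J\lesssim(\Phi(N)\cE(u))^{1/2}$.

Put $f:=(u-t_J)_+$. Then $\int u\dd S\le t_J+\|f\|_{L^2(S)}$ and $\|f\|_{L^2(Q)}^2\lesssim\cE(u)/\ell(N)$. If $S\lesssim NQ$, this gives $\|f\|_{L^2(S)}^2\lesssim\Phi(N)\cE(u)$. In the other case, \eqref{eq:hardy} yields
\[
\int\frac{f^2}{nd}\dd Q\lesssim\|f\|_{L^2(P)}\|f\|_{L^2(Q)}\lesssim\Big(1+\frac{\ell(N)^{1/2}}n\Big)\frac{\cE(u)}{\ell(N)}\lesssim N^{1/(n+2)}\frac{\cE(u)}{\ell(N)},
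\]
and we reach the same conclusion.\qed

\section{The optimal order of vanishing, for every $p$}\label{sec:exponents}

\subsection{Introduction}

Let $B$ be the open unit ball and $d:=\dist(\cdot,B^c)$. Fix $p\in[1,\infty]$, $\alpha\ge0$ and $A\ge3$. We assume that $\phi$ vanishes outside $B$ and is locally Lipschitz in $B$, and that on $B$
\begin{equation}\label{eq:Halpha}
A^{-1}d^\alpha\le\phi\le Ad^\alpha,\qquad|\nabla\phi|\le Ad^{\alpha-1},\qquad A^{-1}\lambda\le\mu\le A\lambda.
\end{equation}
The case $\alpha=0$ includes plain restriction to $B$. Tolsa \cite{Tolsa} states his theorem for $p=2$, $\alpha\ge2$ and radial $\phi$. We shall see that the condition $\alpha\ge2$ is needed if $\mu$ is arbitrary outside $B$, but that $\alpha>1/2$ suffices if $\mu$ has a bounded density near $B$.

From now on, $\lesssim$ and $\asymp$ hide constants depending on $n,p,\alpha,A$. I have not determined the optimal order of these constants.

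\subsection{Statement of the theorem}

\begin{theorem}\label{thm:exponents}
\leavevmode
\begin{enumerate}
\item[(i)] $\Lambda_p(\mu,\phi)$ is bounded over the pairs satisfying \eqref{eq:Halpha} if and only if $\alpha\ge p$.
\item[(ii)] Assume \eqref{eq:Halpha}, and also $\mu\le A\lambda$ on $2B$. Then $W_p(a\hmu,\hnu)\lesssim\omega(W_p(\mu,\nu))$ for all $\nu$, where
\[
\omega(w):=\begin{cases}
w&\text{if }\alpha>1/p,\\
w\,\big(\log(e+1/w)\big)^{1/q}&\text{if }\alpha=1/p,\\
w+w^{(1+\alpha)p/(p+1)}&\text{if }\alpha<1/p.
\end{cases}
\]
When $\alpha\le1/p$, one cannot replace $\omega$ by a modulus which is $o(\omega(w))$ as $w\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Up to constants, the assumptions and conclusions are invariant under bi-Lipschitz homeomorphisms of $\RR^n$. So $B$ may be replaced by a cube or a simplex, for instance.
\end{remark}

\subsection{Proof of the theorem}

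For $\delta\in(0,1/4)$, put $g(t):=t^{\alpha-1}$ if $\alpha>1/p$, and $g(t):=\max(t,\delta)^{\alpha-1}$ otherwise. Then $I:=\|g\|_{L^q(0,1)}$ is of order $1$, $(\log(1/\delta))^{1/q}$ or $\delta^{\alpha-1/p}$ in the three cases of the theorem. We use the following lemma, proved in \S~\ref{sec:radial}.

\begin{lemma}\label{lem:radial}
Let $B'$ be a ball centred at $0$ with radius in $[3/4,1]$. Let $\sigma\asymp d^\alpha\cdot\lambda$ be a measure on $B'$, and $\tilde u$ the mean of $u$ under $\sigma$. Then
\[
\|g(d)(u-\tilde u)\|_{L^q(B')}\lesssim I\,\|\nabla u\|_{L^q(\sigma)}.
\]
\end{lemma}

\emph{Part (i).} Let $\alpha\ge p$, so that $g(t)=t^{\alpha-1}$ and $I\asymp1$. If $|x-y|<d(x)/2$, then $|\phi(y)-\phi(x)|\lesssim d(x)^{\alpha-1}|x-y|$ and $\phi(y)\gtrsim\phi(x)$. Otherwise $\phi(x)$ and $\phi(y)$ are at most $A\min(1,3|x-y|)^\alpha\lesssim|x-y|^p$. By Lemma~\ref{lem:radial}, Proposition~\ref{prop:criterion} applies with $G\asymp\one_Bg(d)$ and $\psi\asymp\phi$.

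If $\alpha<p$, apply Lemma~\ref{lem:atom} with $z\in\partial B$ and $y=(1-\eps)z$. The resulting lower bound is $\gtrsim\eps^{\alpha/p-1}$, which tends to infinity.

\medskip
\emph{Part (ii), $p<\infty$.} Let $\pi$ be a plan from $\mu$ to $\nu$ with cost $w>0$. We have $\|\hnu\|_1\le A\nu(B)\le A(\mu(2B)+w^p)$. So the trivial bound $W_p(a\hmu,\hnu)\le2\|\hnu\|_1^{1/p}$ is enough unless $w$ is small. Assume that $w$ is small and put $\delta:=w^{p/(p+1)}$, so that $wI\asymp\omega(w)$. Define
\[
s=s(x,y):=|x-y|+\delta\,\one_{\{\dist(x,\partial B)<\delta\}}.
\]
Then $\|s\|_{L^p(\pi)}\lesssim w+\delta^{1+1/p}\lesssim w$. Only the pairs $(x,y)$ with $x\in B$ or $y\in B$ matter. We sort them into three classes.
\begin{itemize}
\item \emph{Inner pairs}: $d(x)>2s$. Here $d(x)\ge\delta$, and $|\phi(y)-\phi(x)|\lesssim g(d(x))s$.
\item \emph{Long pairs}: $d(x)\le2s$ and $s>1/10$. Here $|\phi(y)-\phi(x)|\lesssim s^p$.
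\item \emph{Boundary pairs}: $d(x)\le2s$ and $s\le1/10$. Here $\dist(x,\partial B)\le2s$, whence $s\ge\delta/2$. Also $\phi(y)\lesssim s^\alpha$, and $\phi(x)\lesssim g(d(x))s$ if $x\in B$.
\end{itemize}
For a boundary pair, let $U=U(x,y)$ be the ball of radius $s$ centred at $(1-2s)x/|x|$. Every $z\in U$ satisfies $s\le d(z)\le3s$ and $|z-x|\le5s$. In particular $\phi(y)\lesssim g(d(z))s$.

Define $\tau$ by putting the mass $\phi(y)\pi(\mathrm dx,\mathrm dy)$ at $x$ for inner and long pairs, and by spreading it uniformly over $U$ for boundary pairs. Then $W_p(\tau,\hnu)\lesssim w$. Write $\tau-\hmu=\eta+\xi$, where $\xi$ is the contribution of the long pairs. Then $\|\xi\|_1\lesssim w^p$. For bounded Borel $f$, put $\tilde f:=\one_Bg(d)|f|$. The estimates above give
\[
|\langle f,\eta\rangle|\lesssim\int s\,\tilde f(x)\dd\pi+\int_{\text{boundary}}s\,\Big(\frac1{\lambda(U)}\int_U\tilde f\dd\lambda\Big)\dd\pi.
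\]
For each $z\in B$,
\[
\int_{\text{boundary}}\frac{\one_U(z)}{\lambda(U)}\dd\pi\lesssim d(z)^{-n}\,\mu\big(2B\cap\{|\cdot-z|\le5d(z)\}\big)\lesssim1.
\]
So the inequalities of H\"older and Jensen, with Fubini's theorem, yield
\[
|\langle f,\eta\rangle|\lesssim w\,\|g(d)f\|_{L^q(B)}.
\]
Taking $f=1$ gives $|a-1|\lesssim wI+w^p$, so $a\ge1/2$ for small $w$. Taking $f=u-\bar u$ and using Lemma~\ref{lem:radial} gives $|\langle u-\bar u,\eta\rangle|\lesssim wI\|\nabla u\|_{L^q(\hmu)}$. Lemma~\ref{lem:master}, with $\rho=\hmu/2$ and $\zeta=0$, now gives $W_p(a\hmu,\hnu)\lesssim wI\asymp\omega(w)$.

\medskip
\emph{Part (ii), $p=\infty$.} Again we may assume that the cost $w$ of $\pi$ is small, and we take $\delta:=w$. Put $\tau:=x_*(\phi(y)\cdot\pi)$, so that $W_\infty(\tau,\hnu)\le w$. We have $\tau=h\cdot\mu$, where $h(x)$ is an average of values of $\phi$ within distance $w$ of $x$. On $B':=\{d>2w\}$, it follows that $h\asymp d^\alpha$ and $|h-\phi|\lesssim wg(d)$. Outside $B'$, both $h$ and $\phi$ are $\lesssim w^\alpha$, and they vanish for $|x|>1+w$.

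Fold the shell $1-2w\le|x|\le1+w$ into $B'$ by the radial reflection $|x|\mapsto2-4w-|x|$, leaving $B'$ fixed. Points move by at most $6w$. The images $\sigma_0$ and $\sigma_1$ of $\hmu$ and $\tau$ are measures on $B'$ with
\[
\sigma_0\asymp\sigma_1\asymp d^\alpha\cdot\lambda,\qquad|\sigma_1-\sigma_0|\lesssim wg(d)\cdot\lambda .
\]
Thus $|a-1|\lesssim wI$, and $a\ge1/2$. If $\tilde u$ is the mean of $u$ under $\sigma_0$, Lemma~\ref{lem:radial} gives
\[
\langle u,\sigma_1-a\sigma_0\rangle=\langle u-\tilde u,\sigma_1-\sigma_0\rangle\lesssim wI\|\nabla u\|_{L^1(\sigma_0)}.
\]
Lemma~\ref{lem:PL}, with $\rho$ a small multiple of $\sigma_0$, gives $W_\infty(a\sigma_0,\sigma_1)\lesssim wI$. We conclude by the triangle inequality.

\medskip
\emph{Optimality of $\omega$.} Let $\mu$ be the Lebesgue measure on $2B$, and let $\delta$ be small. We obtain $\nu$ by radial displacements which leave the measure unchanged on $\{d>1/2\}$. Testing against the $1$-Lipschitz function $(d-1/2)_+$ shows that
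\[
W_p(a\hmu,\hnu)\gtrsim W_1(a\hmu,\hnu)\gtrsim1-a .
\]
So it is enough to have $1-a\gtrsim\omega(w)$ with $w:=W_p(\mu,\nu)\to0$.
\begin{itemize}
\item If $\alpha<1/p$, take $\phi=\one_Bd^\alpha$ and push the layer $\{0<d<\delta\}$ onto $\partial B$. Then $w\lesssim\delta^{1+1/p}$ and $1-a\gtrsim\delta^{1+\alpha}$.
\item If $\alpha=1/p>0$, take the same $\phi$, and move the points with $\delta<d<1/2$ outwards by $\frac12\delta^{1+1/p}d^{-1/p}$. Then $w\lesssim\delta^{1+1/p}(\log(1/\delta))^{1/p}$ and $1-a\gtrsim\delta^{1+1/p}\log(1/\delta)$.
\item If $\alpha=0$ and $p=\infty$, take $\phi=2+\sin\log d$ on $B$. Move the points with $2\delta<d<1/4$ by $\delta$, in the direction in which $\phi$ decreases. Then $w\le\delta$. At depth $t$, the weight drops by $\delta|\cos\log t|/t+O(\delta^2/t^2)$, so $1-a\gtrsim\delta\log(1/\delta)$.\qed
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:radial}}\label{sec:radial}

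Let $u_0$ be the Lebesgue mean of $u$ on $\frac34B$. Let $f$ be either $g$ or $t\mapsto t^\alpha$, so that $f\asymp1$ on $[1/4,1]$. Put
\[
J(f):=\|f\|_{L^q(0,1)}+\big\|\,t\mapsto t^{-\alpha/q}\|f\|_{L^q(0,t)}\big\|_{L^p(0,1)}.
\]
We claim that
\begin{equation}\label{eq:radial}
\|f(d)(u-u_0)\|_{L^q(B')}\lesssim J(f)\,\|\nabla u\|_{L^q(\sigma)}.
\end{equation}
On $\frac34B$ this is the ordinary Poincar\'e inequality. For the rest, let $1-t_0$ be the radius of $B'$. For $z\in\partial B$, put $U(t):=u((1-t)z)-u_0$. When $t_0<t<1/4$,
\[
|U(t)|\le\int_t^{1/2}|U'|+4\int_{1/4}^{1/2}|U|.
\]
The inequalities of Minkowski and H\"older give
\begin{align*}
\|fU\|_{L^q(t_0,1/4)}&\le\int_{t_0}^{1/2}\|f\|_{L^q(0,t)}|U'(t)|\dd t+4\|f\|_{L^q(0,1)}\int_{1/4}^{1/2}|U|\\
&\lesssim J(f)\big(\|t^{\alpha/q}U'\|_{L^q(t_0,1/2)}+\|U\|_{L^q(1/4,1/2)}\big).
\end{align*}
Taking the $L^q$ norm in $z$, and using the Poincar\'e inequality on $\frac34B$ again, proves \eqref{eq:radial}.

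Clearly $J(t^\alpha)\lesssim1$, so \eqref{eq:radial} gives $|\tilde u-u_0|\lesssim\|\nabla u\|_{L^q(\sigma)}$. Since $\|g(d)\|_{L^q(B')}\lesssim I$, it only remains to check that $J(g)\lesssim I$. If $\alpha>1/p$, then $t^{-\alpha/q}\|g\|_{L^q(0,t)}\asymp t^{(\alpha-1)/p}$, which belongs to $L^p(0,1)$. If $\alpha\le1/p$, then $\|g\|_{L^q(0,t)}\le I$ and $t^{-\alpha/q}$ belongs to $L^p(0,1)$.\qed

\end{document}
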